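\documentclass[oneside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage{setspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\title{Isoperimetry and Sharp Concentration on Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
The permutohedron is the graph on $S_n$ whose edges are adjacent transpositions. We study its isoperimetric problem, and that of every finite Coxeter group. Balls are not always optimal. We prove that, at all sizes and radii, they minimize the size of a neighborhood up to a factor polynomial in the diameter. For the size of the complement of a neighborhood, they are optimal up to factors of $e$. The corresponding problems for Lipschitz functions and for entropy are solved exactly. After centering, every $1$-Lipschitz function is dominated in the convex order by the length function. Hence the spread and subgaussian constants of the permutohedron both equal $n(n-1)(2n+5)/72$. When size is replaced by entropy and distance by transportation cost, the optimizers are the Mallows measures.

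\vspace{8pt}
\noindent
{\small \bf MSC numbers: 60E15, 05D05, 20F55}
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $W$ be a nontrivial finite Coxeter group with set of simple reflections $S$. Its Cayley graph has edges $\{w,ws\}$, for $w\in W$ and $s\in S$. The graph distance is $d(v,w)=\ell(v^{-1}w)$, where $\ell$ is the length. We write $N$ for the diameter. For $W=S_n$ the graph is the permutohedron, $d$ is the Kendall distance between rankings, and $N=n(n-1)/2$. For a nonempty set $A\subseteq W$ and integers $r,t\geq 0$, let
$$
A^t\, =\, \{w\, :\, d(w,A)\leq t\}\quad \text{and}\quad b(r)\, =\, |\{w\, :\, \ell(w)\leq r\}|\, .
$$
The vertex-isoperimetric problem asks how small $A^t$ can be when $|A|$ is given.

For the discrete cube, $W=(S_2)^n$, Harper \cite{Harper} proved that balls are optimal:
\begin{equation}
\label{eq:Harper}
|A|\, \geq\, b(r)\quad \Longrightarrow\quad |A^t|\, \geq\, b(r+t)\, .
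\end{equation}
Bollob\'as and Leader \cite{BL} proved the same for even discrete tori, which come from powers of dihedral groups. But (\ref{eq:Harper}) already fails in $S_4$. There $b(1)=4$ and $b(2)=9$, while the square face $A=\{1234,2134,1243,2143\}$ has $|A^1|=8$. Collares, Doolittle and Erde \cite{CDE} point out that isoperimetry in the permutohedron appears as an open problem in Harper's monograph \cite{HarperBook}, and has received little attention. Their own results concern edge boundaries.

A closely related problem is to find the least concentrated Lipschitz function. Let $\E$ and $\Prob$ refer to the uniform measure, and call $f$ Lipschitz if $|f(v)-f(w)|\leq d(v,w)$. The spread constant of a graph is the largest variance of such a function. The subgaussian constant is the least $c$ such that $\E e^{\lambda(f-\E f)}\leq e^{c\lambda^2/2}$ for all Lipschitz $f$ and all real $\lambda$. Alon, Boppana and Spencer \cite{ABS} showed that such quantities govern isoperimetry in high Cartesian powers. Exact values are known for only a few families, such as complete graphs, paths and cycles. See Bobkov, Houdr\'e and Tetali \cite{BHT}, Sammer and Tetali \cite{ST}, and Yancey \cite{Yancey}. Sambale and Sinulis \cite{SS} give concentration estimates for several metrics on $S_n$, including Kendall's, without identifying the best constants.

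The natural candidate is $\ell$ itself. Its law is given by the formula of Chevalley and Solomon \cite[Section 3.15]{Humphreys},
\begin{equation}
\label{eq:Poincare}
W(q)\, :=\, \sum_{w\in W} q^{\ell(w)}\, =\, \prod_{i=1}^{|S|} (1+q+\dots+q^{d_i-1})\, ,
\end{equation}
where the integers $d_i\geq 2$ are the degrees of $W$. So $\ell$ is distributed as a sum of independent uniform variables. It is symmetric about $N/2$, and its variance is
$$
\sigma^2\, =\, \frac{1}{12}\, \sum_{i} (d_i^2-1)\, ,
$$
which is $n(n-1)(2n+5)/72$ for $S_n$.

Our first theorem says that (\ref{eq:Harper}) is nearly true in every finite Coxeter group. Throughout, $e=2.718\dots$, and the identity element is $\id$.

\begin{thm}
\label{thm:iso}
Let $A\subseteq W$, and let $r,t\geq 0$ be integers.
\begin{enumerate}
\item[(a)] If $|A|\geq b(r)$, then $|A^t|\geq b(r+t)/(100N^6)$.
\item[(b)] If $|A|> e\, b(r)$, then $|W|-|A^t|\leq e\, \big(|W|-b(r+t)\big)$.
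\end{enumerate}
\end{thm}

For $S_n$ the sizes range up to $n!$, and (a) determines the logarithm of the minimum to within $O(\ln n)$. We do not find the exact minimizers, and we do not know whether the factor in (a) can be made constant. For Lipschitz functions, on the other hand, there is no loss at all.

\begin{thm}
\label{thm:convex}
For every Lipschitz $f:W\to\R$ and every convex $\phi:\R\to\R$,
$$
\E\, \phi(f-\E f)\, \leq\, \E\, \phi(\ell-N/2)\, .
$$
If $\phi$ is strictly convex, equality holds if and only if $f=d(v,\cdot)+c$ for some $v\in W$ and $c\in\R$. The spread constant and the subgaussian constant of $W$ both equal $\sigma^2$.
\end{thm}

The proofs do not use the classification of Coxeter groups. The main step is a maximum principle on the order ideals of the Bruhat order. In Section \ref{sec:Applications} it also gives an exact version of (\ref{eq:Harper}) for entropy. We first look at the cube, where the basic operation is easiest to see.

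\section{Toy Model: The Discrete Cube}

This section is only for motivation, and the argument in it is standard. Let $f$ be Lipschitz on $\{0,1\}^n$, with mean $0$. On an edge in the last direction, its two values are $\bar f(x)\pm\delta(x)$. Here $\bar f$ is Lipschitz on $\{0,1\}^{n-1}$, and $|\delta|\leq 1/2$. Convexity gives
$$
\E\, \phi(f)\, \leq\, \E\, \psi(\bar f)\, ,\quad \text{where}\quad \psi(y)\, =\, \tfrac12\, \phi(y+\tfrac12)+\tfrac12\, \phi(y-\tfrac12)\, .
$$
Since $\psi$ is convex, the inequality of Theorem \ref{thm:convex} follows by induction.

What we did was to pull apart the two values on each edge as far as allowed, keeping their sum fixed. This makes sense for the edges $\{w,ws\}$ of any Coxeter group. But the operations for different generators no longer commute, and they need not preserve the Lipschitz property. It also matters which end of an edge receives the larger value. The Bruhat order lets us make these choices consistently, as we explain next.

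\section{Polarization and the Bruhat Order}

A reflection is a conjugate of an element of $S$. For a reflection $\tau$, let $C_\tau=\{w: \ell(\tau w)>\ell(w)\}$. The Bruhat order is generated by the relations $w<\tau w$, for $w\in C_\tau$. Its least element is $\id$. When a generator $s$ has been fixed, we write $w^-$ and $w^+$ for the shorter and the longer element of $\{w,ws\}$.

\begin{proposition}[{see \cite[Sections 1.4, 2.2 and 2.3]{BB}}]
\label{prop:Coxeter}
\leavevmode
\begin{enumerate}
\item[(i)] Exactly one of $w$ and $\tau w$ lies in $C_\tau$. If exactly one of $w$ and $ws$ lies in $C_\tau$, then $ws=\tau w$.
\item[(ii)] For each $s\in S$, if $v\leq w$ then $v^-\leq w^-$ and $v^+\leq w^+$.
\item[(iii)] There is a unique $w_0$ of length $N$, and $\ell(w_0w)=\ell(ww_0)=N-\ell(w)$ for all $w$.
\end{enumerate}
\end{proposition}

Part (ii) is the lifting property \cite[Proposition 2.2.7]{BB}, applied to $v^-\leq w^+$.

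A function $f$ is \emph{decreasing} if $v\leq w$ implies $f(v)\geq f(w)$. An \emph{ideal} is a set whose indicator is decreasing. We write $f(I)=\sum_{w\in I}f(w)$. If $f$ is decreasing, then for every $j$ there is an ideal of size $j$ carrying its $j$ largest values. To see this, list $W$ by decreasing value of $f$, breaking ties by increasing length.

Given a nondecreasing function $\Gamma:\R\to\R$, we call $f$ \emph{admissible for $\Gamma$} if
\begin{equation}
\label{eq:admissible}
f(ws)\, \geq\, \Gamma(f(w))\quad \text{for all $w\in W$ and $s\in S$.}
\end{equation}
Note that this is imposed in both directions along each edge. For $\Gamma(x)=x-1$ it says that $f$ is Lipschitz.

\begin{lemma}
\label{lem:polar}
Every admissible function has a rearrangement which is admissible and decreasing.
\end{lemma}

\begin{proof}
Let $f$ be admissible, and let $\tau$ be a reflection. Define
$$
f^\tau(w)\, =\, \begin{cases} \max\{f(w),f(\tau w)\} & \text{ if $w\in C_\tau$,}\\ \min\{f(w),f(\tau w)\} & \text{ otherwise.}\end{cases}
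$$
This is a rearrangement of $f$, and we claim it is admissible. Suppose first that $w$ and $ws$ both lie in $C_\tau$, or both lie outside it. Take the maximum, or the minimum, of (\ref{eq:admissible}) at $w$ and at $\tau w$. Since $\Gamma$ is nondecreasing, this gives (\ref{eq:admissible}) for $f^\tau$. In the remaining case $ws=\tau w$, so $f^\tau$ and $f$ have the same unordered pair of values on this edge.

Now choose, among all admissible rearrangements, one which minimizes $\sum_w \ell(w)f(w)$. If $f(w)<f(\tau w)$ for some $\tau$ and some $w\in C_\tau$, then $f^\tau$ has a smaller sum. So this rearrangement is decreasing.
\end{proof}

\begin{remark}
This is the two-point symmetrization used on the sphere by Baernstein and Taylor \cite{BT}. For subsets of graphs with reflection symmetries, Harper developed it under the name of stabilization \cite{HarperBook}. On the sphere it leads to radial functions. Here it only leads to decreasing ones, and a further argument is needed.
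\end{remark}

\section{The Comparison Principle}

We write $f\prec g$ if $f(W)=g(W)$ and, for every $j$, the sum of the $j$ largest values of $f$ is at most the sum of the $j$ largest values of $g$. By the theorem of Hardy, Littlewood and P\'olya, this implies $\E\phi(f)\leq \E\phi(g)$ for convex $\phi$. For strictly convex $\phi$, equality then holds only if $f$ is a rearrangement of $g$. See \cite[Section 3.C]{MOA}.

The following lemma compares a solution of the inequality (\ref{eq:admissible}) with a radial solution of the corresponding equation. In form it resembles Talenti's comparison theorem for elliptic equations \cite{Talenti}.

\begin{lemma}
\label{lem:compare}
Let $\Gamma:\R\to\R$ be nondecreasing and concave, and let $f$ be admissible for $\Gamma$. Suppose that $g(W)=f(W)$, and that $g(ws)=\Gamma(g(w))$ whenever $\ell(ws)>\ell(w)$. Then $f\prec g$.
\end{lemma}

\begin{proof}
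By Lemma \ref{lem:polar} we may assume that $f$ is decreasing. Let $u=f-g$. It suffices to prove that $u(I)\leq 0$ for every ideal $I$. Among the ideals maximizing $u(I)$, choose one of largest cardinality, and call it $I$.

Fix $s\in S$. Let $\gamma(w)\geq 0$ be the right derivative of $\Gamma$ at $f(w)$. If $w=w^-$, then concavity gives
$$
u(ws)\, \geq\, \Gamma(f(w))-\Gamma(g(w))\, \geq\, \gamma(w)\, u(w)\, .
$$
With $\theta(w)=1/(1+\gamma(w))\in(0,1]$, we rewrite this as
\begin{equation}
\label{eq:edge}
u(w)\, \leq\, \theta(w)\, \big[u(w)+u(ws)\big]\, .
\end{equation}
Since $\Gamma$ is concave, $\theta(w)$ is a nondecreasing function of $f(w)$. So $\theta$ is decreasing on $W$.

For $0<z<1$, define
$$
J_z\, =\, \{w\, :\, w^+\in I\}\, \cup\, \{w\, :\, w^-\in I \text{ and } \theta(w^-)>z\}\, .
$$
Both of these sets are ideals, by Proposition \ref{prop:Coxeter}(ii). Hence so is $J_z$. Now consider a pair $\{w^-,w^+\}$. If it lies inside $I$, it lies inside every $J_z$. If it is disjoint from $I$, it is disjoint from every $J_z$. Otherwise it meets $I$ in $w^-$ only. In that case it lies inside $J_z$ for $z<\theta(w^-)$, and is disjoint from $J_z$ for all other $z$. Applying (\ref{eq:edge}) to the pairs of this last kind, we obtain
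$$
u(I)\, \leq\, \int_0^1 u(J_z)\, dz\, .
$$
But $u(J_z)\leq u(I)$ for all $z$. So $J_z$ is a maximizer for almost every $z$. For $z<\min\theta$ we have $J_z=I\cup Is$, and our choice of $I$ then forces $Is=I$.

This holds for every $s$. Therefore $I$ is either empty or all of $W$, and in both cases $u(I)=0$.
\end{proof}

\begin{corollary}
\label{cor:Lipschitz}
If $f$ is Lipschitz, then $f-\E f\prec \ell-N/2$.
\end{corollary}

\begin{proof}
Take $\Gamma(x)=x-1$ and $g=\E f+N/2-\ell$. The function $N/2-\ell$ is a rearrangement of $\ell-N/2$.
\end{proof}

Next we pass from convex functions to tail probabilities. The argument giving the factor $e$ is due to Kemperman. Bentkus \cite{Bentkus} used it for martingales.

\begin{corollary}
\label{cor:tail}
If $f$ is Lipschitz and $j$ is an integer, then
$$
\Prob\{f-\E f\geq j-N/2\}\, \leq\, e\, \Prob\{\ell\geq j\}\, .
$$
\end{corollary}

\begin{proof}
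Let $X=f-\E f+N/2$, so that $X\prec\ell$, and let $G(j)=\Prob\{\ell\geq j\}$. The case $j\leq 0$ is trivial. So is the case $j>N$, because $X\leq N$.

Suppose $1\leq j\leq N$, and let $\lambda=\ln(G(j-1)/G(j))>0$. Convolution preserves log-concavity. So by (\ref{eq:Poincare}) the law of $\ell$ is log-concave, and so is $G$. Hence $G(i)\leq G(j)e^{-\lambda(i-j)}$ for all integers $i$. It follows that $\Prob\{\ell>x\}\leq G(j)e^{-\lambda(x-j)}$ for all real $x$. Therefore
$$
\Prob\{X\geq j\}\, \leq\, \lambda\, \E(X-j+1/\lambda)_+\, \leq\, \lambda\, \E(\ell-j+1/\lambda)_+\, =\, \lambda\int_{j-1/\lambda}^{\infty}\Prob\{\ell>x\}\, dx\, \leq\, e\, G(j)\, .
$$
\end{proof}

\section{Application to the Mallows Measure}

For $0\leq q\leq 1$, the Mallows measure is $M_q(w)=q^{\ell(w)}/W(q)$, where $M_0$ is the point mass at $\id$. Write $H(\mu)=-\sum_w\mu(w)\ln\mu(w)$ for the entropy, and let $h(q)=H(M_q)$. For a function $F$, we write $\mu(F)$ for its mean under $\mu$.

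\begin{corollary}
\label{cor:Mallows}
Let $\mu$ be a probability measure with $\mu(ws)\geq q\,\mu(w)$ for all $w$ and $s$. Then $\mu\prec M_q$. In particular, $H(\mu)\geq h(q)$.
\end{corollary}

\begin{proof}
Take $\Gamma(x)=qx$ and $g=M_q$ in Lemma \ref{lem:compare}.
\end{proof}

When $q>0$, such a measure has full support. For Theorem \ref{thm:iso}(a) we need measures supported on $A^t$, so we must allow a small error in the hypothesis. We will control this error with a Markov chain.

Fix $0<q\leq 1$, and let $\|\cdot\|$ be the norm of $L^2(M_q)$. Define
$$
P_sF(w)\, =\, \frac{F(w^-)+qF(w^+)}{1+q}\quad \text{and}\quad P\, =\, \frac{1}{|S|}\sum_{s\in S}P_s\, .
$$
Then $P_s$ is the orthogonal projection onto the functions which are constant on each pair $\{w,ws\}$. By Proposition \ref{prop:Coxeter}(ii), it maps decreasing functions to decreasing functions. This kind of monotonicity is familiar from the work of Wilson \cite{Wilson}, and of Peres and Winkler \cite{PW}. Since $N=\sum_i(d_i-1)$ and $|W|=\prod_i d_i$, we also have
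$$
|S|\, \leq\, N\quad \text{and}\quad |W|\, \leq\, 2^N\, .
$$

The next proof adapts the usual diameter bound for random walks on groups \cite{DSC}. It relies on Diaconis and Ram's observation \cite{DR} that Metropolis moves represent the Hecke algebra.

\begin{lemma}
\label{lem:gap}
For every $F:W\to\R$ and every integer $k\geq 0$, we have $\|P^kF-M_q(F)\|\leq e^{-k/(4N^3)}\|F\|$.
\end{lemma}

\begin{proof}
Let $K_s=(1+q)P_s-q$. This is self-adjoint with eigenvalues $1$ and $-q$. So it is a contraction, it preserves $M_q$-means, and $K_s^2=(1-q)K_s+q$. Explicitly,
$$
K_sF(w)\, =\, \begin{cases} F(ws) & \text{ if $ws<w$,}\\ (1-q)F(w)+qF(ws) & \text{ if $ws>w$.}\end{cases}
$$
The Hecke algebra \cite[Sections 7.1--7.3]{Humphreys} is an associative algebra with basis $(T_v)_{v\in W}$, in which $T_vT_s=T_{vs}$ if $vs>v$, and $T_vT_s=(1-q)T_v+qT_{vs}$ if $vs<v$. Thus the matrix $K_s$ describes right multiplication by $T_s$ in the basis $(T_{w_0w})_{w\in W}$. It follows that $K_v=K_{s_1}\cdots K_{s_j}$ does not depend on the choice of reduced word $v=s_1\cdots s_j$.

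Let $Q$ be the average of the $K_v$ with weights proportional to $q^{-\ell(v)}$. If $sv>v$, then the quadratic relation gives
$$
K_s(K_v+q^{-1}K_{sv})\, =\, K_v+q^{-1}K_{sv}\, .
$$
So $K_sQ=Q$, and hence $P_sQ=Q$, for all $s$. Therefore $QF$ is constant, and the constant is $M_q(F)$. Telescoping along reduced words,
$$
\|F-M_q(F)\|\, \leq\, \max_v\|F-K_vF\|\, \leq\, N\max_s\|F-K_sF\|\, \leq\, 2N\max_s\|F-P_sF\|\, .
$$
Squaring, we obtain
$$
\|F-M_q(F)\|^2\, \leq\, 4N^2\sum_s\langle F,(1-P_s)F\rangle\, \leq\, 4N^3\langle F,(1-P)F\rangle\, .
$$
So on functions of mean zero, the spectrum of $P$ lies in $[0,1-1/(4N^3)]$.
\end{proof}

\begin{lemma}
\label{lem:stable}
Let $f:W\to[0,\infty)$ be nonzero at exactly $a\geq 1$ points, and suppose that $f(ws)\geq qf(w)-1$ for all $w$ and $s$. If $Z=f(W)\geq 16N^5a$, then $\mu=f/Z$ satisfies
$$
H(\mu)\, \geq\, h(q)-1-\ln(N+1)\, .
$$
\end{lemma}

\begin{proof}
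By Lemma \ref{lem:polar}, with $\Gamma(x)=qx-1$, we may assume that $f$ is decreasing. For any decreasing $F:W\to[0,1]$,
$$
\mu(F)-\mu(P_sF)\, =\, \sum_{w\, :\, w<ws}\big[F(w)-F(ws)\big]\, \frac{qf(w)-f(ws)}{(1+q)Z}\, \leq\, \frac{a}{Z}\, .
$$
Indeed, the terms with $f(w)=0$ are nonpositive, and each other term is at most $1/Z$. The same bound then holds with $P$ in place of $P_s$.

Let $F$ be the indicator of an ideal $I$. All the functions $P^kF$ are decreasing, with values in $[0,1]$. So
$$
\mu(I)\, \leq\, \mu(P^kF)+\frac{ka}{Z}\, \leq\, P^kF(\id)+\frac{ka}{Z}\, .
$$
Take $k=8N^4$. Since $M_q(\id)\geq 2^{-N}$, Lemma \ref{lem:gap} gives
\begin{equation}
\label{eq:approx}
\mu(I)\, \leq\, M_q(I)+2^{N/2}e^{-2N}+\frac{1}{2N}\, \leq\, M_q(I)+\frac1N\, .
\end{equation}

Now let $x_1\geq x_2\geq\cdots$ be the values of $\mu$, and $y_1\geq y_2\geq\cdots$ those of $M_q$. By (\ref{eq:approx}), each partial sum of the $x_j$ exceeds that of the $y_j$ by at most $1/N$. Using $x_j\leq 1/j$, and then summing by parts,
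$$
H(\mu)\, \geq\, \sum_j x_j\ln j\, \geq\, \sum_j y_j\ln j-\frac{\ln|W|}{N}\, \geq\, \sum_j y_j\ln j-1\, .
$$
Finally, Jensen's inequality gives
$$
h(q)-\sum_j y_j\ln j\, =\, \sum_j y_j\ln\frac{1}{jy_j}\, \leq\, \ln\sum_{j=1}^{|W|}\frac1j\, \leq\, \ln(N+1)\, .
$$
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The inequality follows from Corollary \ref{cor:Lipschitz}. Clearly the functions $d(v,\cdot)+c$ give equality. Conversely, suppose that equality holds for a strictly convex $\phi$. Then $f$ is a rearrangement of $\ell+c$, for some $c$. Choose $v$ and $v'$ with $f(v)=c$ and $f(v')=c+N$. Then $d(v,v')=N$, so $v'=vw_0$. By Proposition \ref{prop:Coxeter}(iii), $d(v,w)+d(w,v')=N$ for every $w$. The Lipschitz bounds from $v$ and from $v'$ now force $f(w)=c+d(v,w)$.

Taking $\phi(x)=x^2$ shows that the spread constant is $\sigma^2$. For $\phi(x)=e^{\lambda x}$ with $\lambda\neq 0$, we use (\ref{eq:Poincare}) and the product formula for $\sinh$. With $z_k=\lambda^2/(4\pi^2k^2)$, whose sum is $\lambda^2/24$,
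$$
\E\, e^{\lambda(\ell-N/2)}\, =\, \prod_i\frac{\sinh(d_i\lambda/2)}{d_i\sinh(\lambda/2)}\, =\, \prod_i\prod_{k\geq 1}\frac{1+d_i^2z_k}{1+z_k}\, \leq\, \prod_i\prod_{k\geq1}e^{(d_i^2-1)z_k}\, =\, e^{\sigma^2\lambda^2/2}\, .
$$
So the subgaussian constant is at most $\sigma^2$. Taking $f=\ell$ and letting $\lambda\to0$ shows that it is no smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}(b)]
Let $f=d(\cdot,A)$. Suppose that $\E f\geq N/2-r$. Then on $A$ we have $\E f-f\geq (N-r)-N/2$. Corollary \ref{cor:tail}, applied to $-f$, would give $|A|\leq e\,|\{\ell\geq N-r\}|=e\,b(r)$. So in fact $\E f<N/2-r$.

Outside $A^t$ we have $f\geq t+1$, and therefore $f-\E f\geq (r+t+1)-N/2$. Corollary \ref{cor:tail} now gives $|W|-|A^t|\leq e\,|\{\ell\geq r+t+1\}|$, as claimed.
\end{proof}

For part (a) we integrate the entropy bound with respect to the inverse temperature, as in Herbst's argument \cite[Chapter 5]{Ledoux}.

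\begin{proof}[Proof of Theorem \ref{thm:iso}(a)]
If $r>N/2$ then $|A|\geq|W|/2$, and there is nothing to prove. So assume that $r\leq N/2$. Let
$$
a\, =\, |A^t|\, ,\qquad L\, =\, 16N^5\, ,\qquad c\, =\, 1+\ln(N+1)\, .
$$
Since $Le^c\leq 32eN^6<100N^6$, it suffices to prove that $La\geq e^{-c}\,b(r+t)$. For $\lambda\geq0$, define two partition functions,
$$
Z(\lambda)\, =\, \sum_{w\in A^t}e^{\lambda(t-d(w,A))}\quad\text{and}\quad Y(\lambda)\, =\, \sum_{w\in W}e^{\lambda(r+t-\ell(w))}\, .
$$
Note that $Z$ is nondecreasing with $Z(0)=a$, and that $Y(\lambda)\geq b(r+t)$ for all $\lambda$.

Let $n_j$ be the number of elements of length $j$. This sequence is symmetric and log-concave. So there is a $\lambda_1\geq0$ for which $n_je^{-\lambda_1j}$ is largest at $j=r$. (Take $\lambda_1=\ln(n_r/n_{r-1})$ if $r\geq1$, and $\lambda_1=\ln n_1$ if $r=0$.) Since $n_r\leq b(r)\leq|A|$,
\begin{equation}
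\label{eq:start}
Y(\lambda_1)\, \leq\, (N+1)\, n_r\, e^{\lambda_1t}\, \leq\, e^c\, Z(\lambda_1)\, .
\end{equation}
If $Z(\lambda_1)\leq La$, this finishes the proof. Otherwise, choose $\lambda_0\in(0,\lambda_1)$ with $Z(\lambda_0)=La$.

Let $\lambda\in[\lambda_0,\lambda_1]$ and $q=e^{-\lambda}$. Set $f(w)=e^{\lambda(t-d(w,A))}$ on $A^t$, and $f=0$ elsewhere. Then $f(ws)\geq qf(w)$ unless $w\in A^t$ and $ws\notin A^t$, in which case $f(w)=1$. So Lemma \ref{lem:stable} applies. The entropy of $f/Z$ is $\ln Z-\lambda Z'/Z$, and $h(q)=\ln Y-\lambda Y'/Y$. Therefore
$$
\frac{d}{d\lambda}\left(\frac{\ln Z-\ln Y+c}{\lambda}\right)\, =\, \frac{h(q)-H(f/Z)-c}{\lambda^2}\, \leq\, 0\, .
$$
By (\ref{eq:start}), the function in parentheses is nonnegative at $\lambda_1$. So it is nonnegative at $\lambda_0$ as well. This says that
$$
La\, =\, Z(\lambda_0)\, \geq\, e^{-c}\,Y(\lambda_0)\, \geq\, e^{-c}\,b(r+t)\, .
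$$
\end{proof}

\section{Applications}
\label{sec:Applications}

The example in $S_4$ depends on bounding the distance that \emph{every} point may move. If we only bound the average distance, then there are exact isoperimetric theorems. For probability measures $\mu$ and $\nu$ on $W$, let $\mathcal{T}(\mu,\nu)$ be the least expected distance in a coupling of the two. By Kantorovich duality, this equals the maximum of $\mu(f)-\nu(f)$ over Lipschitz $f$.

First let $\mu$ and $\nu$ be uniform on nonempty sets $A$ and $B$. Write $\bar\ell(j)$ for the average length of the $j$ shortest elements of $W$. Corollary \ref{cor:Lipschitz}, applied to $f$ and to $-f$, gives
$$
\mathcal{T}(\mu,\nu)\, \leq\, N-\bar\ell(|A|)-\bar\ell(|B|)\, .
$$
Testing with $f=-\ell$ shows that equality holds when $A$ consists of shortest elements and $B$ of longest ones. In this sense opposite balls are the farthest apart of all sets of their sizes.

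Next we replace size by entropy. Let $m(q)=M_q(\ell)$. Differentiation gives $m'(q)>0$ and $h'(q)=m'(q)\ln(1/q)$ for $0<q<1$. So $h$ is an increasing bijection from $[0,1]$ onto $[0,\ln|W|]$. The following is the exact counterpart of (\ref{eq:Harper}). Variational proofs of transport inequalities in this spirit appear in \cite{FGJ}.

\begin{thm}
Let $0\leq q<p\leq1$. If $H(\mu)\geq h(q)$, then there is a probability measure $\nu$ with
$$
H(\nu)\, \geq\, h(p)\quad\text{and}\quad \mathcal{T}(\mu,\nu)\, \leq\, m(p)-m(q)\, .
$$
For $\mu=M_q$, no smaller value of $\mathcal{T}(\mu,\nu)$ is possible.
\end{thm}

\begin{proof}
Let $\Delta=m(p)-m(q)$. For $x\geq0$, let
$$
\Phi(x)\, =\, \max\{H(\nu)\, :\, \mathcal{T}(\mu,\nu)\leq x\}\, .
$$
This function is nondecreasing and concave, and it equals $\ln|W|$ for $x\geq N$. We must show that $\Phi(\Delta)\geq h(p)$, so we may assume that $\Phi(\Delta)<\ln|W|$.

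Let $x\in(0,\Delta)$ be a point where $\Phi$ is differentiable. Then $\lambda=\Phi'(x)>0$. By concavity of $\Phi$, a measure $\nu$ attaining $\Phi(x)$ also maximizes $H(\nu)-\lambda\mathcal{T}(\mu,\nu)$ among all probability measures. Suppose that $\nu(w)>0$, and move a small mass $\epsilon$ from $w$ to $ws$. This increases $\mathcal{T}$ by at most $\epsilon$. The derivative of $H$ at $\epsilon=0$ is $\ln(\nu(w)/\nu(ws))$, which is $+\infty$ if $\nu(ws)=0$. Hence $\nu(ws)\geq e^{-\lambda}\nu(w)$ for all $w$ and $s$. By Corollary \ref{cor:Mallows}, $\Phi(x)=h(y)$ for some $y$ with $e^{-\lambda}\leq y<1$.

Now let $R=m\circ h^{-1}$. At this point $x$ we have $(R\circ\Phi)'(x)=\lambda/\ln(1/y)\geq1$. So $R\circ\Phi$ is nondecreasing, with derivative at least $1$ almost everywhere in $(0,\Delta)$. Therefore
$$
R(\Phi(\Delta))\, \geq\, R(\Phi(0))+\Delta\, \geq\, m(p)\, ,
$$
which means that $\Phi(\Delta)\geq h(p)$.

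For the last claim, suppose that $H(\nu)\geq h(p)$. The Gibbs inequality says that $H(\nu)\leq\ln W(p)+\nu(\ell)\ln(1/p)$, with equality only for $\nu=M_p$. So $\nu(\ell)\geq m(p)$. Since $\ell$ is Lipschitz, $\mathcal{T}(M_q,\nu)\geq m(p)-m(q)$.
\end{proof}

Finally, Corollary \ref{cor:Mallows} has a consequence for private rankings. Suppose that a uniformly random $w\in W$ is reported as a random signal $y$ in a finite set. Suppose also that replacing $w$ by a neighbor changes the probability of each signal by a factor of at most $1/q$, where $0<q\leq 1$. Then the conditional law of $w$ given $y$ satisfies the hypothesis of the corollary. So the signal carries at most $\ln|W|-h(q)$ of mutual information. Moreover, for every $j$, the chance of finding $w$ in $j$ guesses is at most the $M_q$-measure of the $j$ shortest elements. All of these bounds are attained at once by reporting $y=wv$, where $v$ is independent of $w$ and has law $M_q$.

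\end{document}
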